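# A Lorentzian Contour for Twistor-Strings on Self-Dual Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper constructs, in every degree, a Lorentzian integration cycle for the genus zero twistor-string that is independent of the external states. We prove that on this cycle the single-trace path integral computes the retarded generator $S^{-1}\partial_\varepsilon S$ of tree-level scattering in $\mathcal N=4$ super Yang-Mills theory, where $\varepsilon$ is the coupling. With the usual adiabatic switching, the equality holds exactly on any real-analytic self-dual background, abelian or not. For fields that are regular at infinity no switching is needed, each moduli integral converges absolutely, and the sum over degrees converges at small coupling. The cycle is obtained by smoothing causal trees of real twistor lines together with their multiple covers.

## 1 Introduction

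On the trivial background, the relation between twistor-strings and Yang-Mills tree amplitudes is well established. Skinner [3] showed that the connected formula of Witten and of Roiban, Spradlin and Volovich [1,2] obeys BCFW recursion, and so gives every tree amplitude of $\mathcal N=4$ SYM (see also [4]). These results use external states for which $\delta$-functions fix the moduli of the curve. In effect, the states choose the contour.

A contour belonging to the string itself has been missing in Lorentzian signature, as noted in [3,7]. Gukov, Motl and Neitzke [5] related the connected and disconnected prescriptions, assuming that contours encircling the nodal curves can be chosen compatibly. Mason and Skinner [6] proposed deforming $d$ copies of real space-time into the space of connected curves. To our knowledge, no such cycle has been constructed.

On a background field the question cannot be avoided, because moduli integrals remain even for momentum eigenstates. Adamo, Mason and Sharma [8] conjectured that the twistor-string computes all tree amplitudes on self-dual radiative backgrounds. They derived the MHV case, where the contour is Minkowski space, and MHV amplitudes have since been found on the self-dual dyon [9]. At higher degree the evidence in [8] consists of consistency checks.

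This paper constructs a cycle $\Gamma_d$ in each degree and evaluates the twistor-string form $\Omega_d$ on it. The result is

$$
(2\pi i)^{2-2d}\int_{\Gamma_d}\Omega_d=\frac{W_d}{d},\qquad \sum_{d\ge1}\varepsilon^{d-1}W_d=\int d^4x\;V_{\rm ret}(x). \tag{1.1}
$$

Here $V_{\rm ret}$ is the part of the Lagrangian that breaks self-duality, evaluated on the retarded solution of the full field equations. The incoming self-dual field is treated exactly. Expanded about the trivial background at generic momenta, (1.1) gives all tree amplitudes, as in [3]. On a non-trivial background it proves a retarded form of the conjecture of [8] at every MHV degree. The precise statement opens section 4.

Section 2 defines $\Omega_d$. Section 3 solves the field equations by a recursion along light rays, which replaces the BCFW shift. Section 4 builds the cycle and proves (1.1), and section 5 describes its geometry.

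Several ingredients have precedents. The poles on nodal curves were found in [5], and the real light cone was used for two disconnected lines in [10]. The twistor action is due to [11,12]. Parallel transport along light rays was used to reformulate the Yang-Mills equations in [13], and was related to the twistor action in [14]. A different Lorentzian expansion in MHV vertices appears in [15]. Attaching Lorentzian regions at the boundary of moduli space is familiar from ordinary string theory [16,17].

## 2 Twistor-Strings on a Self-Dual Background

A point $x$ of Minkowski space $\mathbb M$ corresponds to a line $L_x$ in the real hypersurface $\mathbb{PN}\subset\mathbb{CP}^3$, disjoint from the line at infinity $I$. Conventions are collected in appendix A.

Let

$$
\mathcal A=a+\psi^a\lambda_a+\cdots+(\psi)^4\,b,\qquad \bar\partial\mathcal A+\mathcal A\wedge\mathcal A=0,
$$

be a smooth $(0,1)$-form on a neighbourhood of $\mathbb{PN}\setminus I$, valued in the complexified gauge algebra. We assume that $\bar\partial+a$ is holomorphically trivial on each $L_x$. By the Penrose-Ward correspondence, such data describe real-analytic solutions of self-dual $\mathcal N=4$ SYM on $\mathbb M$. No smallness is assumed. Scattering states are obtained by differentiating along families of solutions.

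We call $\mathcal A$ *regular at infinity* if these assumptions hold near all of $\mathbb{PN}$ and on every line in $\mathbb{PN}$. A Cartan-valued sum of elementary states, with arbitrary amplitudes, is a simple example.

For a $(0,1)$-form $\alpha\,d\bar\sigma$ defining a trivial bundle on $\Sigma=\mathbb{CP}^1$, choose a frame $H$ with $(\partial_{\bar\sigma}+\alpha)H=0$. Set $J=\partial_\sigma H\,H^{-1}$ and $U(\sigma,\sigma')=H(\sigma)H(\sigma')^{-1}$. Then

$$
\partial_{\bar\sigma}J+[\alpha,J]=-\partial_\sigma\alpha. \tag{2.1}
$$

The single-trace current correlators are generated by $\Lambda=-\log\det(\bar\partial+\alpha)$, which we define through

$$
\delta\Lambda=\frac1{2\pi i}\int_\Sigma d\sigma\wedge d\bar\sigma\;{\rm tr}(J\,\delta\alpha). \tag{2.2}
$$

Functional derivatives are normalised so that $\delta\Lambda/\delta\alpha(\sigma)=J(\sigma)$. Writing $\delta H=H\xi$, we have $\partial_{\bar\sigma}\xi=-H^{-1}\delta\alpha\,H$ and $\delta J=H\,\partial_\sigma\xi\,H^{-1}$. Cauchy's formula gives

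$$
\delta J(\sigma)=-\frac1{2\pi i}\;{\rm p.v.}\!\int\frac{d\sigma'\wedge d\bar\sigma'}{(\sigma'-\sigma)^2}\;U(\sigma,\sigma')\,\delta\alpha(\sigma')\,U(\sigma',\sigma). \tag{2.3}
$$

This kernel is symmetric, so (2.2) is integrable. We integrate it starting from the $\psi$-independent part of $\alpha$. The integration constant is independent of the fermionic moduli and will drop out.

A degree $d$ map $Z:\Sigma\to\mathbb{CP}^{3|4}$ has $d+1$ coefficients $Y_j\in\mathbb C^{4|4}$. The measure and the twistor-string form are

$$
d\mu_d=\frac{\prod_j d^{4|4}Y_j}{{\rm vol}({\rm PGL}(2)\times\mathbb C^*)},\qquad \Omega_d=\int_{\rm odd}d\mu_d\;\Lambda[Z^*\mathcal A]. \tag{2.4}
$$

The group volume is normalised independently of $d$, with $d\mu_1=d^4x\,d^8\theta$. The Berezin integral is over all $4d+4$ fermionic moduli, and leaves a $(4d,0)$-form. Expanding (2.4) about a background gives the dressed Parke-Taylor integrand of [8].

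The form $\Omega_d$ is gauge invariant, by the argument used for lines in [12]. By (2.1), a gauge transformation with parameter $f$ changes $\Lambda$ by a multiple of $\int{\rm tr}(f\,\partial_\sigma\alpha)$. This contains at most four factors of $\psi(\sigma)$ and one of $\partial_\sigma\psi$. Since $4d+4>5$, its Berezin integral vanishes.

The form is also holomorphic. If $y$ is a bosonic modulus, the equation for $\mathcal A$ says that $\partial_{\bar y}(Z^*\mathcal A)$ is a gauge transformation with parameter $\mathcal A(\partial_{\bar y}\bar Z)$, and the same count applies.

We write $X=\overline M_{0,0}(\mathbb{CP}^3,d)$. Spaces of genus zero stable maps to projective space are compact complex orbifolds with normal crossing boundary [18]. Each node has a local model $uv=q$, and the parameters $q$ are independent local coordinates. Triviality of a bundle on a nodal rational curve is an open condition. Thus $\Omega_d$ is defined, away from the boundary, in a neighbourhood $\mathcal U\subset X$ of the curves whose images are unions of lines $L_x$.

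## 3 Retarded Fields on Twistor Space

Up to a topological term, the action of $\mathcal N=4$ SYM has the chiral form [19]

$$
S_{\rm sd}+\varepsilon\int d^4x\;g(x)\,V(x) \tag{3.1}
$$

with $g=1$ and $\varepsilon\propto g_{\rm YM}^2$. The interaction $V$ consists of the square of the auxiliary two-form, one Yukawa coupling and the scalar potential.

Take $g$ smooth and of compact support. The retarded solution is the one that agrees with the given self-dual solution outside the future of ${\rm supp}\,g$. As a formal series in $\varepsilon$ it is unique up to gauge. Define

$$
W[g]=\int d^4x\;g\,V_{\rm ret}=\sum_{d\geq1}\varepsilon^{d-1}W_d[g]. \tag{3.2}
$$

This functional has a standard interpretation [20,21]. If $S={\rm T}\exp(i\varepsilon\int gV)$, Bogoliubov's formula identifies $W$ with the tree-level part of $-iS^{-1}\partial_\varepsilon S$. It therefore determines the classical scattering map, as a Hamiltonian flow in $\varepsilon$. In Feynman diagrams, $W_d$ sums the trees with $d$ vertices from $V$, one of them marked, with propagators retarded towards the mark. On the trivial background, at generic momenta and with $g\to1$, the choice of propagator is immaterial. Then $W_d/d$ generates the N$^{d-1}$MHV amplitudes.

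To compute $W$ we work on $\mathbb M\times\mathbb{CP}^1$, with affine coordinate $z$ on the sphere. Consider a partial connection along the commuting vector fields $\partial_{\bar z}$ and $D_A=\partial_{A1'}-z\,\partial_{A0'}$. Let $A(x,z,\psi)$ be its $\partial_{\bar z}$ component, and put

$$
V(x)=\int d^8\theta\;\Lambda[A(x,\cdot\,,\theta\pi)],\qquad j(x,z,\psi)=\int d^4\eta\;J. \tag{3.3}
$$

Here $\eta$ parametrises the $\theta$ with $\theta\pi=\psi$ at the point $z$. Thus $j$ is the variation of $V$ with respect to $A$.

We use the following result of Boels, Mason and Skinner [12]. In the gauge where $A$ is harmonic on each sphere, the Chern-Simons action of the partial connection reduces to $S_{\rm sd}$ once its auxiliary components are eliminated. In the same gauge, (3.3) reduces pointwise to the interaction in (3.1). Their calculation is written in Euclidean signature, but it involves $x$ only through the commuting derivatives $\partial_{AA'}$, so it holds unchanged for complex fields on $\mathbb M$. With a suitable normalisation of $\varepsilon$, solutions of

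$$
F(\partial_{\bar z},D_A)=0,\qquad F(D_1,D_0)=\varepsilon g\,j \tag{3.4}
$$

therefore give solutions of the field equations of (3.1), with the same $V$.

The real vector field $\ell=D_1-\bar zD_0$ generates the light rays. Let $A_0$ be the $\partial_{\bar z}$ component of the pullback of $\mathcal A$. We claim that the retarded solution is given by

$$
A(x,z,\psi)=A_0(x,z,\psi)+\varepsilon\int_0^\infty r\,dr\;\big(g\,j[A]\big)(x-r\ell,z,\psi), \tag{3.5}
$$

which determines each order in $\varepsilon$ from the lower ones.

To prove this, give the connection the components $0$, $A$ and $\ell A$ along $\ell$, $\partial_{\bar z}$ and $D_0$. Since $[\partial_{\bar z},\ell]=-D_0$, we have

$$
F(\partial_{\bar z},\ell)=0,\qquad F(D_1,D_0)=F(\ell,D_0)=\ell^2A.
$$

The pullback of $\mathcal A$ is flat and has no $\ell$ component. It is therefore of this form, with $\ell^2A_0=0$. Two integrations by parts in (3.5) now give $\ell^2A=\varepsilon gj$, the second equation of (3.4).

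The right side of (2.1) is at most linear in $\eta$, so $\partial_{\bar z}j+[A,j]=0$. The Bianchi identity then reduces to $\ell F(\partial_{\bar z},D_0)=0$. This curvature component vanishes in the far past of each ray, hence everywhere. Finally, $A=A_0$ outside the future of ${\rm supp}\,g$, which proves the claim.

Iterating (3.5) produces a sum over rooted trees $T$ with $d$ vertices. The root sits at $x$. An edge $e$ from a parent $v$ to a child $w$ sets $x_w=x_v-r_e\ell(z_e)$ with $r_e\geq0$. The two super-lines meet at $z_e$, and the child has four new fermionic moduli $\eta_e$. Let $\alpha_v$ be the pullback of $\mathcal A$ to the line at $v$. Taylor's formula gives

$$
W_d[g]=\sum_T\frac1{|{\rm Aut}\,T|}\int d^4x\prod_e\left(\frac{dz_e\wedge d\bar z_e}{2\pi i}\,r_e\,dr_e\right)\prod_vg(x_v)\;F_T, \tag{3.6}
$$

$$
F_T=\int d^8\theta\prod_ed^4\eta_e\;\prod_e\Delta_e\prod_v\Lambda[\alpha_v],\qquad \Delta_e={\rm tr}\,\frac{\delta}{\delta\alpha_v(z_e)}\frac{\delta}{\delta\alpha_w(z_e)}. \tag{3.7}
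$$

There are no contact terms when nodes collide. In (2.3), the numerator at $\sigma'=\sigma$ is independent of $\eta$, so the Berezin integral in $j$ removes the double pole. Further variations act on $U$. They give cyclic Parke-Taylor kernels with at least three points, which are locally integrable.

Suppose now that $\mathcal A$ is regular at infinity. We show that

$$
|W_d[g]|\le C^{\,d}\qquad\text{whenever }|g|\le1. \tag{3.8}
$$

Use the supremum norm on the compact space of pairs consisting of a line in $\mathbb{PN}$ and a point on it. For $A$ in a small ball about $A_0$, the frames $H$ exist, depend holomorphically on $A$, and are uniformly Hölder continuous of exponent $1/2$. By the cancellation just noted, $\delta j$ then has a kernel bounded by a multiple of $|z-z'|^{-3/2}$. Hence $j$ and $V$ are bounded holomorphic maps on this ball.

The ray integral in (3.5) is also bounded. Its kernel is the restriction to a causal region of a smooth kernel on a compact manifold, as shown in appendix A. So (3.5) is a contraction for $|\varepsilon|<\varepsilon_0$, uniformly in $g$, and Cauchy's estimate gives (3.8).

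## 4 The Contour

For small $\delta>0$ we construct mutually homologous, locally finite $4d$-cycles $\Gamma_d(\delta)$ with rational coefficients. They consist of maps from a smooth worldsheet to $\mathbb{CP}^3\setminus I$, and their construction makes no reference to $\mathcal A$. We prove two statements.

**(a)** *Let $\mathcal A$ be as in section 2 and let $g$ be smooth with compact support. Let $\chi$ be a continuous function, compactly supported in $\mathcal U$, that equals $\prod_vg(x_v)^{d_v}$ on curves with image cycle $\sum_vd_vL_{x_v}$. Then*

$$
\lim_{\delta\to0}\;(2\pi i)^{2-2d}\int_{\Gamma_d(\delta)}\chi\,\Omega_d=\frac1d\,W_d[g]. \tag{4.1}
$$

**(b)** *Let $\mathcal A$ be regular at infinity. Then $W_d[g]$ has a limit $W_d$ as $g\to1$ pointwise with $|g|\le1$. For every sufficiently small fixed $\delta$,*

$$
(2\pi i)^{2-2d}\int_{\Gamma_d(\delta)}\Omega_d=\frac1d\,W_d. \tag{4.2}
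$$

*The integral converges absolutely, and $\sum_d\varepsilon^dW_d/d$ has a positive radius of convergence.*

Functions $\chi$ as in (a) exist by the Tietze extension theorem.

### 4.1 A Cycle from Real Curves

Let $\widehat X$ be the real oriented blow-up of $X$ along its boundary. Each smoothing parameter is written $q=\rho e^{i\varphi}$, and the phase $\varphi$ is retained at $\rho=0$. This is a compact orbifold with corners whose interior is the space of maps from smooth worldsheets. Let $X_\infty$ denote the curves that meet $I$.

Take a rooted tree $T$ with $k$ edges, whose vertices now carry degrees $d_v\ge1$ summing to $d$. A point of the space $\overline P_T$ consists of the following data:

- a line in $\mathbb{PN}$ for each vertex;
- a stable map of degree $d_v$ onto that line, with a marked point for each adjacent edge.

The two marked points of each edge must have the same image, so that they can be glued.

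The group ${\rm SU}(2,2)$ is transitive on $\mathbb{PN}$, so each evaluation map is a submersion on every boundary stratum. Imposing the edge conditions one at a time shows that $\overline P_T$ is a compact smooth orbifold. It also shows that the smoothing parameters of any *extra* nodes, meaning those within a vertex, can be taken among its local coordinates.

Let $P_T\subset\overline P_T$ be the region where all lines correspond to points $x_v\in\mathbb M$, and where $x_w=x_v-r_e\ell(z_e)$ with $r_e\ge0$ along each edge. Such a curve is determined by the position of the root, the $r_e$, and the spinor map $\pi:\Sigma\to\mathbb{CP}^1$. Hence

$$
P_T\cong\mathbb M\times[0,\infty)^k\times B_T,
$$

where $B_T$ is the compact complex orbifold of the maps $\pi$, of dimension $2d-2-k$. So $P_T$ has real dimension $4d-k$.

Retaining the phases of all nodes gives a chain $K_T$ in $\widehat X$ of dimension $4d$, for every $T$. It is proper away from $X_\infty$, since some $x_v$ leaves every compact set when $x$ or any $r_e$ does.

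To orient these chains uniformly, assign each node a signed coordinate $s$. Put $s=\rho$ when the node is smoothed, and $s=-r$ when it is an edge of $T$. Use $d^4x$, the factor $ds\wedge d\varphi$ for each node, and the complex orientation of the remaining moduli of $\pi$. All these factors have even degree. With $d_0$ the degree of the root, set

$$
\Gamma_d^0=\sum_T\frac{d_0}{d}\,\frac{K_T}{|{\rm Aut}\,T|}. \tag{4.3}
$$

Dividing by $|{\rm Aut}\,T|$ means that each rooted curve is counted once in an orbifold chart.

We claim that $\Gamma^0_d$ has no boundary away from $X_\infty$. The faces of $K_T$ are of three kinds:

1. Some $r_e$ vanishes.
2. A vertex splits into two components of positive degree.
3. A vertex splits off a contracted component carrying at least two of its edges.

Faces of the first two kinds cancel, because they are the two sides of $s=0$ for a single node. If the vertex that splits is not the root, its parent edge determines which new component is the parent of the other. There is then one chain on each side, with equal weights. If the root splits into degrees $d'$ and $d''$, either component can be the new root. The side $s<0$ then has two chains, of weights $d'/d$ and $d''/d$, which together match the weight on the side $s>0$.

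For a face of the third kind, label the nodes of the contracted component $0,\dots,p$, with $p\ge2$ and node $0$ leading towards the root. Smoothing node $i$ gives a tree $T_i$, and these $p+1$ trees have the same root degree.

Introduce lengths $r_0,\dots,r_p\geq0$ for all these nodes, forming an orthant $O$. The face of $K_{T_i}$ is the facet $r_i=0$ of $O$, with all other variables in common. In the coordinates $s$, the chain $K_{T_i}$ lies on the other side of that facet. The sum of the $p+1$ faces is therefore $-\partial O$.

All nodes of a contracted component have the same $z$, so the displacements $r_i\ell$ are parallel. The point of $\widehat X$ thus depends on the lengths only through

$$
(r_0+r_1,\;\dots,\;r_0+r_p)\in[0,\infty)^p.
$$

A generic fibre of this map is a compact segment in $O$. It enters through the facet $r_0=0$ and leaves through exactly one other facet. The two end points have the same image and opposite orientations, so these faces cancel too.

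It remains to move the cycle into the interior. Choose a smooth vector field $\zeta$ on $\widehat X$ that points strictly inwards along every face. Choose a smooth function $h\ge0$ on $X$ that vanishes exactly on $X_\infty$. Define

$$
\Phi_\delta(y)=\exp\big(\delta\,h(y)\,\zeta\big)(y),\qquad\Gamma_d(\delta)=\Phi_{\delta*}\Gamma_d^0. \tag{4.4}
$$

Because $h$ is smooth and non-negative on a compact orbifold without boundary,

$$
|dh|\le C\sqrt h. \tag{4.5}
$$

So $h\circ\Phi_\delta$ is comparable with $h$ for small $\delta$, and $\Phi_\delta$ is proper away from $X_\infty$. It moves every point outside $X_\infty$ into the interior. Hence $\Gamma_d(\delta)$ is a locally finite cycle of the required kind.

### 4.2 Residues on Boundary Divisors

We next show that $\Omega_d$ has at most simple poles on the boundary, and compute its residues. This extends the calculation of [5] to an exact background.

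Near a generic curve with two components, of degrees $d'$ and $d''$, write

$$
Z=Y_0+\sum_{j=1}^{d'}Y_ju^j+\sum_{j=1}^{d''}V_jv^j,\qquad uv=q. \tag{4.6}
$$

For $q\neq0$ the coefficients of negative powers of $u$ are $Y_{-j}=q^jV_j$. Using two bosonic components of $Z$, fix the group by

$$
(Y_0^1,\;Y_1^1,\;Y_{-1}^1,\;Y_1^2)=(1,0,0,1),
$$

and define $q$ by setting $V_1^2=1$. The four generators act as

$$
\delta Y_j=Y_j,\qquad \delta Y_{j+1}=(d'-j)Y_j,\qquad\delta Y_{j-1}=(d''+j)Y_j,\qquad\delta Y_j=jY_j.
$$

The Faddeev-Popov determinant is therefore $d'd''+O(q^2)$. The same conditions on the two separate curves, marked at $u=0$ and $v=0$, give determinants $d'$ and $d''$.

The change from $Y_{-j}$ to $V_j$ has unit Berezinian for $j\ge2$. For $j=1$, one component is fixed, one is $q$, and the other $2|4$ contribute $q^{-2}$. Thus

$$
d\mu_d=\pm\frac{dq}{q^2}\,\big(1+O(q^2)\big)\;\frac{(d\mu_{d'}\,du)\,(d\mu_{d''}\,dv)}{D^{3|4}Z}, \tag{4.7}
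$$

where the quotient is the induced measure on pairs of marked curves with $Z(u)=Z(v)$. The sign does not depend on the degrees, since the coefficients with $|j|\ge2$ enter in blocks of even degree.

Now consider $\Lambda$. The bundle is locally holomorphically trivial, so we may choose a gauge in which $\mathcal A$ vanishes near the image of the node. Then $Z^*\mathcal A=\alpha'+\alpha''$, with $\alpha'$ supported in $|u|>c$ and $\alpha''$ in $|v|>c$ for some fixed $c$. Regard these as forms on two separate spheres. Let $H'$ and $H''$ be their frames, normalised to the identity at the origin.

The frame on the glued sphere is $H'(u)\gamma_-(v)$ on the first side and $H''(v)\gamma_+(u)$ on the second. The functions $\gamma_\pm$ are holomorphic on discs, with $\gamma_-(0)=1$, and must satisfy

$$
H'(u)\,\gamma_-(v)=H''(v)\,\gamma_+(u)\qquad\text{on }uv=q.
$$

At $q=0$ the solution is $\gamma_-=H''$ and $\gamma_+=H'$. The linearised equation there is uniquely solvable: restrict it first to $v=0$ and then to $u=0$. For given $H'$ and $H''$, the implicit function theorem provides a solution holomorphic in $q$. On $|u|>c$ it obeys $\gamma_-=1+qJ''(0)/u+O(q^2)$, so

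$$
J=J'-\frac q{u^2}\,H'J''(0)H'^{-1}+O(q^2).
$$

Substituting in (2.2) and using (2.3), a variation of $\alpha'$ gives $\delta\Lambda=\delta\Lambda[\alpha']+q\,{\rm tr}(\delta J'(0)J''(0))+O(q^2)$. The same holds with the sides exchanged. Up to terms independent of the fermionic moduli, therefore,

$$
\Lambda[Z^*\mathcal A]=\Lambda[\alpha']+\Lambda[\alpha'']+q\,{\rm tr}\big(J'(0)J''(0)\big)+O(q^2). \tag{4.8}
$$

This expansion may be differentiated with respect to $\alpha'$ and $\alpha''$ at distinct points outside the neck.

The first two terms do not contribute to the pole. In $\alpha'$, every fermionic component of every $V_j$ is multiplied by a positive power of $q$. There are at least four such components, so the Berezin integral of $\Lambda[\alpha']$ is $O(|q|^4)$. The same is true of $\Lambda[\alpha'']$. The third term combines with (4.7) to give a simple pole.

This holds at generic points of every boundary divisor. By Hartogs' theorem, in any chart with smoothing parameters $q_i$ and remaining coordinates $y$,

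$$
\Omega_d=f(q,y)\;\prod_i\frac{dq_i}{q_i}\wedge dy\qquad\text{with }f\text{ holomorphic}. \tag{4.9}
$$

The calculation iterates. Suppose the residue on a stratum is the Berezin integral of $\prod_e\Delta_e\prod_v\Lambda[\alpha_v]$ against the glued measure. Apply (4.7) and (4.8) to a component that splits. The term $\Lambda[\alpha']$ survives the operators $\Delta_e$ only if all existing nodes of that component lie on the first side. In that case the whole expression again depends on the fermionic $V_j$ only through $q^jV_j$, and there is no pole. The term $\Lambda[\alpha'']$ is treated in the same way, and the third term supplies one more $\Delta_e$.

To reach a rooted tree of $d$ lines, split off non-root leaves one at a time. Each step gives the same factor of even degree. In the notation of appendix A, the result is

$$
{\rm Res}_T\,\Omega_d=\pm\,d^4x\wedge\prod_e\big(dz_e\wedge d^2\nu_e\big)\;F_T, \tag{4.10}
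$$

where $\nu_e$ is the slope of the child line. Each $dq_e/q_e$ is understood to have been removed from the factor of its own edge. The sign is then the same for all trees with $d$ vertices.

We derived (4.10) in a gauge where $\mathcal A$ vanishes near the nodes, but $F_T$ is gauge invariant. At a vertex with two or more edges, the derivatives of $\Lambda$ at distinct points are covariant by (2.3). At a vertex with one edge, $J$ acquires an inhomogeneous term. That term is at most linear in the four fermionic moduli that move the line while fixing its node, so it integrates to zero. Thus $F_T$ is the function (3.7).

### 4.3 Yang-Mills Trees from the Contour Integral

Let $\omega_T$ be the pullback to $\overline P_T$ of the residue of $\Omega_d$ along the $k$ edges of $T$. It has top degree. By (4.9) its only singularities are factors $1/q_i$ at extra nodes, so it is locally integrable. In case (b) it is integrable over the whole compact space $\overline P_T$. In case (a) we need it only near the support of $\chi$.

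We claim that

$$
\lim_{\delta\to0}\int_{K_T}\Phi_\delta^*(\chi\,\Omega_d)=(2\pi i)^k\int_{P_T}\chi\,\omega_T, \tag{4.11}
$$

with $\chi=1$ in case (b). An estimate is needed because the contour approaches the poles both at collisions of nodes and at infinity.

Use a finite partition of unity on $\overline P_T$, and write $t=\delta h$. Primes will denote coordinates after applying $\Phi_\delta$. In a small chart

$$
\rho'=\rho+tc,
$$

with $c$ smooth and positive, while $\varphi$ and $y$ change by $t$ times smooth functions. At an edge $e$ we have $\rho_e=0$. At an extra node $i$, $\rho_i$ is a coordinate on $K_T$. Hence

$$
\frac{dq_e'}{q_e'}=\frac{dh}h+d\log c_e+i\,d\varphi_e+E_e,\qquad \frac{dq_i'}{q_i'}=\frac{\rho_i}{\rho_i'}\,\frac{dq_i}{q_i}+\frac{E_i}{\rho_i'}, \tag{4.12}
$$

with $c_e$ evaluated at $t=0$. Each error $E$ is $t$ times a bounded one-form plus $dt$ times a bounded function. The errors in $dy$ have the same form, and the error in $f$ is $O(t)$.

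A non-zero wedge product contains $dh/h$ at most once. When it does, all terms in $dt$ drop out, and $t\,|dh|/h=|dt|$. By (4.5), any term of $\Phi_\delta^*\Omega_d$ containing an error is therefore bounded by

$$
\frac{C\,(t+|dt|)}{\prod_i\rho_i'}\;\le\;\frac{C\,\delta\sqrt h}{\prod_i\rho_i'}\;\le\;C\,\delta^{3/4}h^{1/4}\prod_i\rho_i^{\,\kappa-1}. \tag{4.13}
$$

In the last step we used $\rho_i'\ge C^{-1}\rho_i^{1-\kappa}t^\kappa$, with $\kappa=1/(4N)$ and $N$ a bound on the number of nodes. The right side is integrable and tends to zero with $\delta$.

The term without errors is

$$
\prod_i\frac{\rho_i}{\rho_i'}\;\prod_e\big(d\log c_e+i\,d\varphi_e\big)\wedge\omega_T. \tag{4.14}
$$

The form $dh/h$ has disappeared because $dh\wedge\omega_T=0$. The prefactor lies between $0$ and $1$, and tends to $1$ almost everywhere. The forms $d\log c_e$ are exact on the torus of edge phases, so the integral over that torus is $(2\pi i)^k$. Dominated convergence gives (4.11). In case (b), (4.13) and (4.14) also prove absolute convergence at fixed $\delta$.

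In case (b) we must still show that the integral is independent of $\delta$. Choose a smooth function $\beta$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. Apply Stokes' theorem to $\beta(nh)\,\Phi^*\Omega_d$ on $\Gamma_d^0\times[\delta_1,\delta_2]$. This form has compact support, $\Omega_d$ is closed and $\Gamma^0_d$ is a cycle. The two cut-off integrals therefore differ by

$$
\pm\int d\beta(nh)\wedge\Phi^*\Omega_d.
$$

Here $d\beta(nh)$ is a bounded multiple of $dh/h$, supported where $h\le2/n$. In its presence $dt$ may be replaced by $t\,d\delta/\delta$. The terms without errors vanish, again because $dh\wedge\omega_T=0$. The others obey (4.13). The difference is $O(n^{-1/4})$, and letting $n\to\infty$ proves independence of $\delta$.

We can now evaluate the right side of (4.11). Suppose first that some $d_v\ge2$, so that $k<d-1$. Fix $x$ and all the $r_e$ and $z_e$. The remaining moduli form a complex family of dimension

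$$
(2d-2-k)-k=2(d-1-k)>0,
$$

which maps holomorphically to $X$. A holomorphic top form vanishes on any real plane of the same dimension that contains a complex line. So $\omega_T=0$, and multiple covers contribute nothing.

If every $d_v=1$, then $P_T$ is exactly the domain of integration in (3.6), and its weight in (4.3) is $1/(d\,|{\rm Aut}\,T|)$. Working outwards from the root, (A.2) turns each edge factor in (4.10) into

$$
dz_e\wedge d^2\nu_e=-\,r_e\,dz_e\wedge d\bar z_e\wedge dr_e.
$$

Together with its phase integral, each edge contributes $\pm(2\pi i)^2$ times the edge factor of (3.6), with the same sign for every edge. We fix the overall orientation of $\Gamma_d$ to absorb the resulting sign. Summing over $T$ gives (4.1).

In case (b), integrability of $\omega_T$ allows the limit $g\to1$ in (3.6) by dominated convergence. Independence of $\delta$ then gives (4.2), and (3.8) gives convergence of the sum over degrees. This proves (a) and (b).

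## 5 The Geometry of the Contour

At degree one the contour is Minkowski space. At degree two, consider the double covers of a real line. They are labelled by their two branch points, and so form a $\mathbb{CP}^2$. The nodal covers lie on the conic where the branch points coincide.

Instead of ending at that conic, the contour continues by separating the two sheets along the light ray determined by the node. The phase of $q$ is retained throughout. This second part is a circle bundle over the light cone, and it carries the whole integral. The double covers close the cycle at the vertex of the cone. At higher degree the same happens at every node. Of the $4d$ moduli integrals counted in [8], $d-1$ are phases that can be performed exactly on any background.

The need for causal weights first appears at degree three. Take three points on one light ray, at times $\tau_0>\tau_1>\tau_2$. Their lines pass through a common twistor. This configuration bounds three chains, according to which line is attached to the other two. Give these chains weights $w_0$, $w_1$ and $w_2$.

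Section 4.1 shows that the first two faces have opposite orientations. The time-reversed argument shows the same for the last two. The boundary therefore cancels only if

$$
w_0-w_1+w_2=0.
$$

Our cycle has $(w_0,w_1,w_2)=(\tfrac13,\tfrac13,0)$. Placing the time-symmetric propagator $\delta(x^2)$ on every edge would give three equal weights, and that chain does not close.

The two descriptions in (1.1) now have a common picture. In space-time, (3.5) propagates the non-linear field along light rays, with the background entering only through holomorphic transport on the sphere of directions at each vertex. In twistor space the rays are nodes and the spheres are components of the worldsheet. A retarded tree is the dual graph of a degenerate curve, as a BCFW channel is in [3]. Here no auxiliary shift lines are needed, and momentum conservation is never used.

## 6 Conclusions

The genus zero twistor-string admits a Lorentzian contour in every degree. On it, the single-trace path integral generates classical $\mathcal N=4$ Yang-Mills scattering about an arbitrary analytic self-dual solution. For data regular at infinity, the expansion in worldsheet degree converges at small coupling.

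The result has three limitations. First, the quantity computed is the retarded generator $S^{-1}\partial_\varepsilon S$. It determines the tree-level scattering map. However, when internal lines can go on shell, as they can on a background, it differs from the derivative of the time-ordered amplitude by unitarity cuts. We have not constructed a contour that gives the time-ordered amplitudes directly in that situation.

Second, the background must be analytic, since the smooth curves in $\Gamma_d$ leave $\mathbb{PN}$. Third, for fields that are not regular at infinity, such as plane waves or fields with Coulomb tails, we have proved the switched identity (4.1) and make no general claim about its adiabatic limit.

The construction of $\Gamma_d$ uses only the conformal and causal structure of Minkowski space. It would be interesting to evaluate the multi-trace and conformal gravity sectors of the twistor-string on it, and to find the corresponding causal weights for nodal curves of higher genus.

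## A Conventions

We use the incidence relations $\omega^A=ix^{AA'}\pi_{A'}$ and $\psi^a=\theta^{A'a}\pi_{A'}$ of [3], with $x^{AA'}$ Hermitian. The line $I$ is $\pi=0$. The sector described by holomorphic bundles is called self-dual.

Set $\pi=(1,z)$ and $\mu^A=-i\omega^A$. A line is then

$$
\mu^A=x^{A0'}+z\,\nu^A,\qquad\psi^a=\theta^{0'a}+z\,\eta^a,
$$

with slopes $\nu^A=x^{A1'}$ and $\eta^a=\theta^{1'a}$. We write $d^4x$ for the product of the four $dx^{AA'}$, which is a constant multiple of Lebesgue measure on $\mathbb M$. Then

$$
d^4x\,d^8\theta\wedge dz=\pm\,D^{3|4}Z\;d^2\nu\,d^4\eta, \tag{A.1}
$$

so $d^2\nu\,d^4\eta$ is the measure on lines through a given supertwistor.

The null vector

$$
\ell=\partial_{11'}-z\,\partial_{10'}-\bar z\,\partial_{01'}+|z|^2\partial_{00'}
$$

is future pointing and annihilates $\mu^A$. The line of $x-r\ell$ meets $L_x$ at $z$, and has slope $\nu(x)+r(\bar z,-1)$. Modulo differentials of $x$,

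$$
d^2\nu=-\,r\,d\bar z\wedge dr. \tag{A.2}
$$

Near $z=\infty$ one rescales $\ell$ and $r$ inversely.

Equation (A.1) shows that $J\,d^2\nu\,d^4\eta$ is the quotient of $d\mu_1\wedge J\,dz$ by $D^{3|4}Z$. Hence $j\,d^2\nu$ is defined independently of the choice of $I$. By (A.2), the kernel $r\,dr$ in (3.5) is conformally invariant. It lives on the compact manifold of triples consisting of two lines in $\mathbb{PN}$ and a common point. Any such triple can be moved into the finite region by ${\rm SU}(2,2)$, so the kernel is smooth everywhere, as used in section 3.
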